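\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\sZ}{{\mathsf Z}}
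\newcommand{\sY}{{\mathsf Y}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\oZ}{{\mathbf Z}}
\newcommand{\oY}{{\mathbf Y}}
\newcommand{\oH}{{\mathbf H}}
\newcommand{\oD}{{\mathbf D}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Den}{Den}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title[Mixed special cycles]{Lattice counting and closed formulas for intersection numbers of mixed special cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we compute the arithmetic intersection numbers of arbitrary mixtures of $\CZ$-cycles and $\CY$-cycles on unramified unitary Rapoport--Zink spaces with maximal parahoric level structure. We first write them as weighted counts of pairs of lattices, with weights given by products. We then evaluate these counts as explicit $\BZ[q]$-linear combinations of intersection numbers at hyperspecial level.
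\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kudla and Rapoport \cite{KR} predicted that intersection numbers of special cycles on unitary Rapoport--Zink spaces with hyperspecial level are derivatives of representation densities. Li and Zhang \cite{LZ} proved this with the help of a formula of Cho--Yamauchi type \cite{CY}, which turns the derivative into a weighted count of lattices. At maximal parahoric level there are two kinds of special cycles, $\CZ$ and $\CY$. Cho \cite{Cho2} conjectured a formula for their mixed intersection numbers in terms of weighted representation densities, and Luo \cite{Luo} reformulated and proved it.

In \cite[Theorem 4.7]{Cho3}, Cho converted his formula into a weighted count of lattices when only $\CZ$-cycles occur. The weights there are double sums, and the mixed case is left open in \cite[Section 4.2]{Cho3}. Cho, He and Zhang \cite{CHZ} extended the count to all maximal parahoric levels, again for $\CZ$-cycles only. They found a recursion for the weights and product formulas for some of them. A recursive method for evaluating such counts is given in \cite{Cho4}.

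In this paper, we obtain the count for all mixed intersections, and then we evaluate it in closed form. We now state the results.

Let $p$ be odd, let $F/\BQ_p$ be a finite extension with uniformizer $\pi$ and residue field $\BF_q$, and let $E/F$ be the unramified quadratic extension. Throughout, we write
\[
z=-q,\qquad (x)_k=\prod_{i=0}^{k-1}(1-z^ix),\qquad (x)_{-k}=\frac1{(z^{-k}x)_k}\qquad(k\ge0).
\]
We put $\qb sk=(z)_s/((z)_k(z)_{s-k})$ for $0\le k\le s$ and $\qb sk=0$ otherwise. Also, $\binom j2=j(j-1)/2$ for all $j\in\BZ$.

For $0\le h\le n$, let $\CN^h(1,n-1)$ be the Rapoport--Zink space of type $h$, and let $\BV$ be its hermitian space of special homomorphisms. To a basis $x_1,\dots,x_{n-m},y_1,\dots,y_m$ of $\BV$ we attach the pair $L=(L_0,L_1)$ of lattices $L_0=\langle x_i,\pi y_k\rangle$ and $L_1=\langle x_i,y_k\rangle$, and the number
\[
\Int_h(L)=\chi\bigl(O_{\CZ(x_1)}\otimes^{\BL}\dots\otimes^{\BL}O_{\CZ(x_{n-m})}\otimes^{\BL}O_{\CY(y_1)}\otimes^{\BL}\dots\otimes^{\BL}O_{\CY(y_m)}\bigr).
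\]

The objects to be counted are \emph{integral pairs} $M=(M_0,M_1)$, that is, lattices with $\pi M_1\subset M_0\subset M_1\subset M_0^\vee$. We put $m(M)=\dim M_1/M_0$. The hermitian form induces a form on $M_0/\pi M_1$, and $\pi$ times the hermitian form induces one on $M_1/M_0$. Let $t_0$ and $t_1$ be the dimensions of their radicals.

\begin{theorem}[Theorem \ref{thm:count}]\label{thmA}
For all $0\le h,m\le n$, we have
\[
\Int_h(L)=\sum_{M\supset L}D_{h,m}(M),
\]
where $M$ runs over the integral pairs in $\BV$ containing $L$ and, with $k=h-m(M)$,
\[
D_{h,m}(M)=\begin{cases}
0&\text{if }k<t_1,\\[2pt]
\displaystyle(-1)^{t_1}z^{\binom{k-t_1+1}2-k^2}\prod_{i=k-t_1+1}^{k+t_0-1}(1-z^i)&\text{if }k\ge t_1,\ t_0+t_1>0,\\[12pt]
\displaystyle z^{-\binom k2}\,\frac{1-z^{k(m-m(M))}}{1-z^k}&\text{if }k>0,\ t_0=t_1=0.
\end{cases}
\]
The case $k=t_0=t_1=0$ does not occur in $\BV$.
\end{theorem}

To evaluate this sum, we choose the basis, without changing $L$, so that it splits into mutually orthogonal \emph{blocks} of three kinds (Lemma \ref{lem:blocks}):
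\[
\begin{array}{lll}
\sZ_e:&\text{one vector $x$ with }(x,x)=\pi^e,&\text{of depth }2e;\\
\sY_e:&\text{one vector $y$ with }(y,y)=\pi^{e-1},&\text{of depth }2e;\\
\sH_e:&\text{isotropic vectors $x,y$ with }(x,y)=\pi^e,&\text{of depth }2e+1.
\end{array}
\]
If some $e$ is negative, then $L$ is not integral and $\Int_h(L)=0$. Otherwise, we order the blocks by non-increasing depth and number the $x_i$ and the $y_k$ accordingly.

Subsets $I\subset\{1,\dots,n-m\}$ and $K\subset\{1,\dots,m\}$ select some of the basis vectors. We define $\lambda(I,K)\in\BZ^n$ block by block. A block $\sZ_e$ or $\sY_e$ contributes $e-1$ if its vector is selected, and $e$ if not. A block $\sH_e$ contributes $(e+1,e)$, $(e,e)$ or $(e,e-1)$ if none, one or both of its vectors are selected.

For non-increasing $\lambda$ with odd sum, let $\CI(\lambda)$ be the intersection number on the hyperspecial space $\CN^0(1,n-1)$ for the matrix $\diag(\pi^{\lambda_1},\dots,\pi^{\lambda_n})$. The other sequences that occur are reduced to these by the rules
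\begin{align*}
\CI(\dots,e,e+1,\dots)&=\CI(\dots,e+1,e,\dots),\\
\CI(\dots,e-1,e+1,\dots)&=z\,\CI(\dots,e+1,e-1,\dots)+(1-z)\,\CI(\dots,e,e,\dots).
\end{align*}
The second rule is needed only if some block $\sH_e$ is repeated.

\begin{theorem}[Theorem \ref{thm:closed}]\label{thmB}
For all $0\le h,m\le n$ and integral $L$, we have
\[
\Int_h(L)=\sum_{|I|-|K|=h-m}z^{\sum_{i\in I}(i-1)+\sum_{k\in K}k-\binom{h-m}2}\ \CI(\lambda(I,K)).
\]
\end{theorem}

The next theorem treats $m=0$, the case considered in \cite{Cho3} and \cite{CHZ}. Its first part, for $h=0$, also gives the numbers $\CI(\lambda)$. Hence every $\Int_h(L)$ is an explicit polynomial in $q$ with integer coefficients. We write $\lambda'$ for the conjugate of a partition $\lambda$.

\begin{theorem}[Propositions \ref{prop:birk} and \ref{prop:D}]\label{thmC}
Let $m=0$, and let $L$ have the matrix $\diag(\pi^{\lambda_1},\dots,\pi^{\lambda_n})$ for a partition $\lambda$.
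\begin{enumerate}
\item We have
\[
\Int_h(L)=\sum_{\mu\subset\lambda}(-1)^{|\mu|+h+1}|\mu|\qb{\mu_1'}{h}\prod_{i\ge1}z^{\mu'_{i+1}(\lambda_i'-\mu_i')}\qb{\lambda'_i-\mu'_{i+1}}{\mu'_i-\mu'_{i+1}}.
\]
\item For an integral lattice $M$, let $s_1$ (resp.\ $s_2$) be the number of its fundamental invariants equal to $1$ (resp.\ at least $2$). Then
\[
\Int_h(L)=\sum_{L\subset M\subset M^\vee}\ \sum_kz^{k(s_2-h+k)}\qb{s_1}k\qb{s_2}{h-k}(z)_{s_1+s_2-k-1},
\]
where $\max(0,h-s_2)\le k\le\min(h,s_1)$.
\end{enumerate}
\end{theorem}

Luo's theorem and the duality between $\CN^h$ and $\CN^{n-h}$ are our only geometric inputs. The main step is to construct a polynomial $R_j(L;X)$ that has a scalar functional equation and whose central derivative is $\Int_h(L)$, with no correction terms. A suitable generating series over all $h$ then satisfies a two-term recursion.

Several ideas come from earlier work. The decomposition into primitive densities follows \cite{CY} and \cite{LZ}. Correction terms were absorbed into a modified section for Shimura curves in \cite{KRY}, and their determination by duality is due to Cho \cite{Cho2}. Combining an induction formula with a functional equation is Katsurada's method \cite{Kat}; see \cite{Gun} for Siegel--Eisenstein series of level $p$. Difference formulas and functional equations for local densities are also studied in \cite{FE}. For $h=0$, Theorem \ref{thmC}(1) is closely related to the description of the Siegel series by Springer theory in \cite{FYZ}.

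\section{Weighted representation densities and special cycles}

\subsection{Pairs of lattices}
In this subsection, we classify pairs. Dimensions of finite spaces are taken over $\BF_{q^2}$, and $\ell(\cdot)$ denotes length. For a lattice $K$, $\val(K)$ is the valuation of its Gram determinant.

A \emph{pair} $L=(L_0,L_1)$ of rank $n$ consists of full $O_E$-lattices $\pi L_1\subset L_0\subset L_1$ in a nondegenerate hermitian space $L_E$ of dimension $n$. We put
\[
\overline L_0=L_0/\pi L_1,\qquad\overline L_1=L_1/L_0,\qquad m(L)=\dim\overline L_1,\qquad N(L)=\val(L_1)+m(L).
\]
A basis $x_i,y_k$ as in the introduction is called \emph{adapted}. Inclusions and homomorphisms of pairs refer to both lattices. A lattice $K$ is identified with the pair $(K,K)$.

Put $L^{2k}=\pi^kL_0$ and $L^{2k-1}=\pi^kL_1$. The \emph{level} $\lv(w)$ of a vector is the largest $k$ with $w\in L^k$. A form $\beta$ on $L_E$ has \emph{depth} $\ge d$ if
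\[
2\val\beta(w,w')\ge\lv(w)+\lv(w')+d\qquad\text{for all }w,w'.
\]
It is enough to test this on an adapted basis. The depth of $L$ is that of its form, and $L$ is integral if and only if its depth is $\ge0$. The blocks $\sZ_e,\sY_e,\sH_e$ have $N=e,\,e,\,2e+1$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item Every pair is an orthogonal sum of blocks.
\item If $L$ is a sum of blocks of depth $<d$, then adding a hermitian form of depth $\ge d$ to its form does not change the isometry class of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_0$ be the depth of $L$. If $d_0=2e$, then $\pi^{-e}(\ ,\ )$ is integral and induces a nonzero form on $\overline L_0$ or $\overline L_1$. A lift of an anisotropic vector spans a block $J=\sZ_e$ or $\sY_e$, because units of $O_F$ are norms.

If $d_0=2e+1$, there are $x,y$ of levels $0,-1$ with $(x,y)=\pi^e$. They satisfy $\val(x,x)\ge e+1$ and $\val(y,y)\ge e$. By Hensel's lemma and the surjectivity of the trace, substitutions $x\mapsto x+\pi cy$ and then $y\mapsto y+c'x$ with $c,c'\in O_E$ make both isotropic. So they span a block $J=\sH_e$.

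In both cases, suppose that the pairings of a vector $w$ with $J$ satisfy the inequality for depth $\ge d_1$. Then the orthogonal projection of $w$ to $J_E$ has level $\ge\lv(w)+d_1-d_0$. Taking $d_1=d_0$, we see that $J$ splits off. This proves (1).

For (2), write $L=J\perp L'$ with $J$ a block of least depth. By the above, $J$ is the same block for the new form. Take $d_1=d$. Subtracting the projection identifies $L'$ with the new orthogonal complement of $J$, whose form differs from the old form of $L'$ by a form of depth $\ge d$. We conclude by induction on the rank.
\end{proof}

In particular, an integral pair has $t_0=t_1=0$ if and only if it is isometric to some $\Lambda_{c_0,c_1}:=\sZ_0^{c_0}\perp\sY_0^{c_1}$, or equivalently $L_1=L_0^\vee$. We call it a \emph{vertex pair} of type $c_1$.

Let $L^\theta$ be the pair $(L_1,\pi^{-1}L_0)$ with the form $\pi(\ ,\ )$. The operation $\theta$ exchanges $\sZ_e$ and $\sY_e$, fixes $\sH_e$, preserves $N$, and replaces $m$ by $n-m$.

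\subsection{Weighted representation densities}
Let $\CH(L)$ be the group of hermitian forms of depth $\ge0$ on $L_E$, and let $A$ be an integral pair. We give $\Hom(L,A)$ and $\CH(L)$ volume $1$. Pulling back the form of $A$ defines a map $\Hom(L,A)\to\CH(L)$, which is submersive over nondegenerate forms. We define $\Den(A,L)$ as the density of the image measure at the form of $L$. It is the mass of the set of isometries in $\Hom(L,A)$ for the fibre measure; see \cite[Section 2]{How}. It is zero if $L$ is not integral.

Suppose that $L=J\perp L^\flat$. For an isometry $\varphi:J\to A$, pairing with $\varphi$ maps $\Hom(L^\flat,A)$ additively to the off-diagonal part of $\CH(L)$. Let $i(\varphi)$ be the index of the image. Fubini's theorem gives
\begin{equation}\label{eq:fub}
\Den(A,L)=\int i(\varphi)\Den(A\cap\varphi(J)^\perp,L^\flat)\,d\varphi,
\end{equation}
where $d\varphi$ is the fibre measure for $J$.

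Let $A_t=\diag(1_{n-t},\pi^{-1}1_t)$ and $A_t^{[r]}=\diag(A_t,1_{2r})$, and give $\Lambda_1=O_E^{n+2r}$ the form $A_t^{[r]}$. Let $\psi$ be an additive character of $F$ with conductor $O_F$. The weighted representation density of \cite{Cho2}, written for rank $n$, is
\[
W_{m,t}(B,r)=\int_{Y}\int_{(\Lambda_1^\vee)^{n-m}\times\Lambda_1^m}\psi\bigl(\Tr(Y(A_t^{[r]}[\xi]-B))\bigr)\,d\xi\,dY.
\]
Here $Y$ runs over the $n\times n$ hermitian matrices, $A_t^{[r]}[\xi]$ is the Gram matrix of $\xi$, and integral matrices have volume $1$ in both integrals. If $B$ is the Gram matrix of an adapted basis of $L$ and $m=m(L)$, Fourier inversion gives
\begin{equation}\label{eq:W}
W_{m,t}(B,r)=q^{-2t(n-m)-m^2}\Den(\Lambda_{n-t+2r,t},L).
\end{equation}
We write $W'_{m,t}(B,0)$ for $-\frac d{dX}W_{m,t}(B,r)$ at $X=1$, where $X=z^{-2r}$.

For a lattice $K$ of rank $n$, the Siegel series $S(K;X)$ is the polynomial defined by $\Den(\Lambda_{c,0},K)=(z^{-c})_n\,S(K;z^{n-c})$. We will use Hironaka's functional equation (\cite{Hir}, \cite[(3.2.0.2)]{LZ})
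\begin{equation}\label{eq:Hir}
S(K;X)=(-X)^{\val(K)}S(K;1/X).
\end{equation}

\subsection{Special cycles}
The formal scheme $\CN^h(1,n-1)$ parametrizes strict formal $O_F$-modules with an $O_E$-action of signature $(1,n-1)$, a compatible polarization whose kernel is killed by $\pi$ and has order $q^{2h}$, and a quasi-isogeny to a supersingular framing object. The divisor $\CZ(x)$ is the locus where $x\in\BV$ lifts to a homomorphism. The divisor $\CY(y)$ is the locus where the composite of $y$ with the polarization lifts. See \cite[Section 2]{Cho2} and \cite[Section 2]{Luo} for details. The pairs in $\BV$ are, up to isometry, the pairs of rank $n$ with $\val(L_1)\not\equiv h\pmod 2$.

\begin{theorem}[{Luo \cite[Section 1.2]{Luo}}]\label{thm:Luo}
Fix $0\le h,m\le n$. There are constants $\beta_t$ such that, for every basis of $\BV$ with Gram matrix $B$,
\[
\Int_h(L)=\frac1{W_{h,h}(A_h,0)}\Bigl\{W'_{m,h}(B,0)-\sum_{0\le t<h}\beta_tW_{m,t}(B,0)\Bigr\}.
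\]
\end{theorem}

Luo uses self-dual measures and divides by the volume of the parahoric subgroup. This multiplies both $W'_{m,h}$ and $W_{h,h}(A_h,0)$ by $q^{nh}$. We will not need his values of $\beta_t$. The theorem shows that $\Int_h(L)$ depends only on the isometry class of $L$. For $h=m=0$ it is the identity $\Int_0(K)=-S'(K;1)$ of \cite{LZ}. Except in $W'$, a prime on a function denotes the ordinary derivative in $X$.

Passing to the dual formal module gives an isomorphism $\CN^h(1,n-1)\simeq\CN^{n-h}(1,n-1)$. It exchanges $\CZ$-cycles and $\CY$-cycles and replaces $L$ by $L^\theta$ (\cite[Section 2]{Cho2}; the construction is the same for every $F$). Therefore
\begin{equation}\label{eq:geodual}
\Int_h(L)=\Int_{n-h}(L^\theta).
\end{equation}

\section{Weighted counting of pairs of lattices}
In this section, we prove Theorem \ref{thmA}. From now on, $L$ is any pair of rank $n$ and $m=m(L)$.

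\subsection{A counting formula for densities}
For variables $u,v$ we put
\[
U=z^{n-m}u,\qquad V=z^mv,\qquad X=UV.
\]
For $M\supset L$ we write $\ell=\ell(M_1/L_1)$ and $\delta=m(M)-m$, so that $\ell-\delta=\ell(M_0/L_0)$. We define the polynomial
\[
P_L(u,v)=\sum_{M\supset L\text{ integral}}q^{-\delta^2}X^{2\ell}V^{-2\delta}\,(u)_{n-m(M)+t_0}\,(v)_{m(M)+t_1}.
\]
The sum is finite because $M_1\subset L_0^\vee$.

\begin{proposition}\label{prop:den}
For all $c_0,c_1\ge0$, we have $\Den(\Lambda_{c_0,c_1},L)=P_L(z^{-c_0},z^{-c_1})$.
\end{proposition}
\begin{proof}
Let $\Lambda=\Lambda_{c_0,c_1}$, $u=z^{-c_0}$ and $v=z^{-c_1}$. The group $\Hom(L,\Lambda)$ has index $q^{2c_1(n-m)}$ in $\Hom(L_1,\Lambda_1)$, and $\CH(L_1)$ has index $q^{m^2}$ in $\CH(L)$. Hence, for any pair $M\supset L$, the fibre measure for $L$ is that for $M$ multiplied by
\begin{equation}\label{eq:index}
\frac{[\CH(L):\CH(M)]}{[\Hom(L,\Lambda):\Hom(M,\Lambda)]}=\frac{q^{2n\ell+m^2-(m+\delta)^2}}{q^{2(c_0+c_1)\ell-2c_1\delta}}=q^{-\delta^2}X^{2\ell}V^{-2\delta}.
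\end{equation}

Call $\varphi\in\Hom(M,\Lambda)$ \emph{primitive} if both maps $\overline M_i\to\overline\Lambda_i$ are injective. An isometry $\varphi\in\Hom(L,\Lambda)$ is primitive on exactly one pair, namely $M=\varphi^{-1}(\Lambda)$. This pair is integral and contains $L$. It remains to compute the primitive part of $\Den(\Lambda,M)$.

Let $\varphi$ be primitive and let $(w_i)$ be an adapted basis of $M$. The vectors $\varphi w_i$ extend to an adapted basis of $\Lambda$. Since $\Lambda_1=\Lambda_0^\vee$, the dual basis provides vectors $w_i^*$ with
\begin{equation}\label{eq:dualvec}
(w_i^*,\varphi w_k)=\delta_{ik},\qquad\lv(w_i^*)=-\lv(w_i).
\end{equation}
Let $\Hom^d$ be the group of maps raising levels by at least $d$, and let $\CH^d$ be the group of hermitian forms of depth $\ge d$. For $d\ge1$, adding $\phi\in\Hom^d$ to $\varphi$ changes the pulled back form by $(\phi\,\cdot,\varphi\,\cdot)+(\varphi\,\cdot,\phi\,\cdot)$ modulo $\CH^{d+1}$. This additive map $\Hom^d/\Hom^{d+1}\to\CH^d/\CH^{d+1}$ is onto. Indeed, $\beta$ is the image of $\phi(w)=\epsilon\sum_i\beta(w,w_i)w_i^*$, where $\epsilon\in O_E$ has trace $1$.

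So the primitive density can be computed modulo $\Hom^1$ and $\CH^1$, that is, on the spaces $\overline M_0$ and $\overline M_1$. A hermitian space over $\BF_{q^2}$ of dimension $s$ with radical of dimension $t$ has $q^{s(2c-s)}(z^{-c})_{s+t}$ isometric injections into a nondegenerate one of dimension $c$ (see the proof of \cite[Theorem 3.5.1]{LZ}). The primitive density is therefore $(u)_{n-m(M)+t_0}(v)_{m(M)+t_1}$.
\end{proof}

The points $(z^{-c_0},z^{-c_1})$ are Zariski dense, so identities among densities give identities among the $P_L$. For example, $P_{L^\theta}(u,v)=P_L(v,u)$.

\begin{remark}
The same proof applies to lattice chains with $L^{k+r}=\pi L^k$ for any even $r$. One replaces $2\val$ by $r\val$ in the definition of depth and assumes $(\Lambda^k)^\vee=\Lambda^{1-r-k}$. The graded pieces of degrees $0$ and $r/2$ are hermitian and give factors as above. For $0<i<r/2$, the pieces of degrees $\pm i$ are paired and give the factor $\prod_{l=0}^{s+t-1}(1-q^{2(l-c)})$. Here $c$ and $s$ are the dimensions in degree $i$ for $\Lambda$ and $M$, and $t$ is the dimension of the kernel of the pairing for $M$ in degree $-i$. Thus the densities in the Iwahori level conjecture of \cite{CHLZ} are also weighted counts with product weights. We do not treat intersection numbers at those levels.
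\end{remark}

\begin{lemma}\label{lem:deg}
Every monomial $u^\alpha v^\beta$ in $P_L$ satisfies $-(n-m)\le\beta-\alpha\le m$.
\end{lemma}
\begin{proof}
We may assume that $L$ is integral. By Lemma \ref{lem:blocks}(2), there is a $d$, independent of $c_0$ and $c_1$, such that the density is constant on the coset of the form of $L$ modulo $\CH^d$. We apply Fourier inversion on $\CH(L)/\CH^d$. Its characters are given by hermitian forms $Y$ on the linear dual of $L_E$, which we may take nondegenerate. So $\Den(\Lambda_{c_0,c_1},L)$ is a fixed finite linear combination of terms $\gamma_0^{c_0}\gamma_1^{c_1}$, where
\[
\gamma_0=\int_{L_1^*}\psi(Y(\xi,\xi))\,d\xi,\qquad\gamma_1=\int_{L_0^*}\psi(\pi Y(\xi,\xi))\,d\xi.
\]
Here $L_i^*=\Hom(L_i,O_E)$ is given volume $1$.

Split the pair $(L_1^*,L_0^*)$ into blocks for $Y$, and use $\int_{O_E}\psi(\pi^e\xi\bar\xi)\,d\xi=z^{\min(0,e)}$. We get $\gamma_0=z^{-\alpha}$ and $\gamma_1=z^{-\beta}$. A block $\sZ_e$ contributes $0$ or $-1$ to $\beta-\alpha$, a block $\sY_e$ contributes $0$ or $1$, and a block $\sH_e$ contributes $0$. There are at most $n-m$ blocks of the first kind and at most $m$ of the second.
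\end{proof}

\subsection{Linear independence}
For $0\le t\le n$, we define
\[
\omega_t(L;X)=\frac{q^{-(t-m)^2}P_L(z^{t-n}X,z^{-t})}{(z^{t-n}X)_{n-t}\,(z^{-t})_t}.
\]
By \eqref{eq:W}, its value at $X=z^{-2r}$ is $W_{m,t}(B,r)/W_{t,t}(A_t,r)$. Inserting the definition of $P_L$ and writing $k=t-m(M)$, we obtain
\begin{equation}\label{eq:omega}
\omega_t(L;X)=\sum_{\substack{M\supset L\text{ integral}\\ k\ge t_1}}X^{2\ell}\,\frac{q^{-k^2}(X)_{k+t_0}}{\prod_{i=1}^{k-t_1}(1-z^{-i})}.
\end{equation}
In particular, $\omega_t$ is a polynomial, and $\nu_t(L):=\omega_t(L;1)$ is the number of vertex pairs of type $t$ containing $L$. We have $\nu_t(L^\theta)=\nu_{n-t}(L)$, and $\nu_t(L)=0$ unless $t\equiv\val(L_1)\pmod2$.

For fixed $n$ and $m$, consider the test pairs
\[
L^{(t)}=\sY_1^{m-t}\perp\sY_0^t\perp\sZ_0^{n-m}\quad(t\le m),\qquad L^{(t)}=\sZ_1^{t-m}\perp\sZ_0^{n-t}\perp\sY_0^m\quad(t\ge m).
\]

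\begin{lemma}\label{lem:indep}
As functions on the pairs with given $n$ and $m$, the $\nu_t$ are linearly independent, and the $\omega_t$ are linearly independent over $\BQ(X)$. Moreover, if $t\le m$, then $\omega_t(L^{(t)};X)=1$ and $\omega_s(L^{(t)};X)=0$ for $s<t$.
\end{lemma}
\begin{proof}
Let $t\le m$ and let $M\supset L^{(t)}$ be integral. The forms on $\overline M_1$ and $\overline M_0$ have ranks at least $t$ and $n-m$, so $t\le m(M)\le m$. If $m(M)=t$, then $\overline M_1$ is spanned by $\sY_0^t$. The vectors of $\sY_1^{m-t}$ are orthogonal to these, so they lie in $M_0$. Then $M$ contains the vertex pair $\sZ_0^{n-t}\perp\sY_0^t$ on the same basis, and hence equals it. The last statement now follows from \eqref{eq:omega}.

Using $\theta$ for $t\ge m$, we see for every $t$ that $\nu_t(L^{(t)})=1$, and that $\nu_s(L^{(t)})=0$ unless $s$ lies between $m$ and $t$. So the matrix $(\nu_s(L^{(t)}))$ is unitriangular when the indices are ordered by their distance from $m$. It is the value of $(\omega_s(L^{(t)};X))$ at $X=1$, which proves both independence statements.
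\end{proof}

\subsection{A reformulation of the intersection numbers}

\begin{definition}
For $0\le h\le n$ and $j=h-m$, we define the polynomial
\begin{equation}\label{eq:R}
R_j(L;X)=\sum_{k=0}^h(-1)^kz^{k(k-j)}\frac{(z^{1-k}X)_k}{(z)_k}\,\omega_{h-k}(L;X).
\end{equation}
For all other $j\in\BZ$, we put $R_j=0$.
\end{definition}

These polynomials are sums of residues. We regard a rational function $g(U,V)$ as a function of $V$ over the field $\BQ(X)$, by $U=X/V$. Let $\rho(g)$ be the sum of the residues of $g\,dV/V$ at the points $V=z^i$, $i\in\BZ$. We put
\[
\Phi_L(U,V)=\frac{P_L(u,v)}{(u)_{n-m}(v)_m},\qquad\Omega_j(U,V)=\frac{z^{\binom j2}(-V)^j}{(V)_{1+j}(U)_{1-j}}.
\]

\begin{proposition}\label{prop:res}
For all $j\in\BZ$, we have
\[
z^{\binom j2}R_j(L;X)=(X-1)\rho(\Omega_j\Phi_L),\qquad R_j(L;X)=X^jR_{-j}(L^\theta;X).
\]
\end{proposition}
\begin{proof}
With $h=m+j$, we have
\[
g:=z^{-\binom j2}\Omega_j\Phi_L=\frac{(-V)^jP_L(u,v)}{(v)_{h+1}(u)_{n-h+1}}.
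\]
By Lemma \ref{lem:deg}, $g$ vanishes at $V=0$ and at $V=\infty$. Its poles lie among the points $v=z^{-t}$ with $0\le t\le h$ and the points $u=z^{-t}$ with $0\le t\le n-h$. Only the first family counts in $\rho(g)$. If $h<0$ or $h>n$, one of the two families is empty, and $\rho(g)=0$ by the residue theorem. Otherwise
\[
(X-1)\rho(g)=(1-X)\sum_{t=0}^h\frac{(-z^{m-t})^jP_L(z^{t-n}X,z^{-t})}{(z^{-t})_t(z)_{h-t}(z^{t-n}X)_{n-h+1}}.
\]
For $k=h-t$, we have
\[
(-z^{m-t})^jq^{(t-m)^2}=(-1)^kz^{k(k-j)},\qquad\frac{(1-X)(z^{t-n}X)_{n-t}}{(z^{t-n}X)_{n-h+1}}=(z^{1-k}X)_k,
\]
so the sum is \eqref{eq:R}.

Since $dV/V=-dU/U$, the residue theorem shows that $\rho(g)$ is also the sum of the residues of $g\,dU/U$ at the points $U=z^i$. The second identity now follows from $\Phi_L(U,V)=\Phi_{L^\theta}(V,U)$ and $(-V)^j=X^j(-U)^{-j}$.
\end{proof}

\begin{theorem}\label{thm:count}
If $\val(L_1)\not\equiv h\pmod2$ and $j=h-m$, then
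\[
\Int_h(L)=-R_j'(L;1)=\sum_{M\supset L\text{ integral}}D_{h,m}(M).
\]
\end{theorem}
\begin{proof}
We have $R_j(L;1)=\nu_h(L)=0$. Differentiating \eqref{eq:R} and using $(z^{1-k})_{k-1}=(-1)^{k-1}z^{-\binom k2}(z)_{k-1}$, we get
\begin{equation}\label{eq:Rprime}
-R_j'(L;1)=-\omega_h'(L;1)-\sum_{k=1}^h\frac{z^{\binom{k+1}2-kj}}{1-z^k}\,\nu_{h-k}(L).
\end{equation}
By Theorem \ref{thm:Luo}, the function $\Delta(L)=\Int_h(L)+R_j'(L;1)$ is a linear combination of the $\nu_t$ with $t<h$. By \eqref{eq:geodual} and Proposition \ref{prop:res}, we also have $\Delta(L)=\Int_{n-h}(L^\theta)+R'_{-j}(L^\theta;1)$. So $\Delta$ is a linear combination of the $\nu_t$ with $t>h$ as well. Only the $\nu_t$ with $t\not\equiv h$ matter here, and they vanish on pairs of the other parity. Hence $\Delta=0$ by Lemma \ref{lem:indep}.

By \eqref{eq:omega}, a pair $M$ with $k=h-m(M)\ge t_1$ contributes
\[
\frac{q^{-k^2}(z)_{k+t_0-1}}{\prod_{i=1}^{k-t_1}(1-z^{-i})}=(-1)^{t_1}z^{\binom{k-t_1+1}2-k^2}\frac{(z)_{k+t_0-1}}{(z)_{k-t_1}}
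\]
to $-\omega_h'(L;1)$; here $k+t_0\ge1$ by parity. This is $D_{h,m}(M)$ if $t_0+t_1>0$. For a vertex pair it equals $z^{-\binom k2}/(1-z^k)$, and adding its term in the last sum of \eqref{eq:Rprime} gives $D_{h,m}(M)$.
\end{proof}

\begin{remark}
For $n=2h$, one can check without geometry that the analytic expression in \cite[Conjecture 1.1]{Cho3} equals \eqref{eq:Rprime}, for every $m$. By \cite[Proposition 2.7]{Cho3}, its constants are
\[
\beta^m_{h-k}=\frac{z^{-k(4h-m)}(z)_h(z^{-h})_h}{(1-z^k)(z)_{h-k}(z^{-h-k})_{h+k}}.
\]
We have $W_{t,t}(A_t,0)=q^{t^2-2nt}(z^{-t})_t(z^{t-n})_{n-t}$. Multiplying $\beta^m_{h-k}$ by the ratio of these values at $t=h-k$ and $t=h$ gives $z^{\binom{k+1}2-kj}/(1-z^k)$.
\end{remark}

\section{Closed formulas on $\CN^h(1,n-1)$}
In this section, we compute all the $R_j$ at once. We define
\[
\CS_L=\sum_jz^{\binom j2}R_j(L;X)\,T^j.
\]
We will use both the coordinates $(X,T)$ and the coordinates
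\[
a=XT,\qquad b=z/T,\qquad\text{so that}\quad X=ab/z.
\]
Arguments of functions always refer to $(a,b)$, unless they are written in terms of $T$. Proposition \ref{prop:res} says that $\CS_{L^\theta}(a,b)=\CS_L(b,a)$.

\subsection{A functional equation}
We say that a rational function $f$ has \emph{weight} $N$ if
\[
f(a,b)=(-X)^Nf(-a/X,-b/X).
\]
In the other coordinates, the substitution is $(X,T)\mapsto(1/X,-XT)$. Weights add under multiplication, $a$ and $b$ have weight $1$, and a nonzero function has at most one weight.

\begin{proposition}\label{prop:FE}
We have $R_j(L;X)=(-X)^{N(L)+j}R_j(L;1/X)$. In other words, $\CS_L$ has weight $N(L)$.
\end{proposition}
\begin{proof}
Fix $n$ and $m$. On $\BQ(X)$-valued functions of $L$, consider the semilinear involution $\iota f(L;X)=(-X)^{N(L)}f(L;1/X)$. Let $\CE_h$ be the span of $\omega_0,\dots,\omega_h$ over $\BQ(X)$. We claim that $\CE_h$ is stable under $\iota$.

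Let $\Pi$ be a lattice with Gram matrix $\pi1_h$. For a linear map $\eta:L_1/L_0\to\Pi^\vee/\Pi$, put
\[
K_\eta=\{(w,w')\in L_1\oplus\Pi^\vee\mid\eta(w)=w'\bmod\Pi\},\qquad g_h(L;X)=\sum_\eta S(K_\eta;X).
\]
Each $K_\eta$ has the same volume as $L_1\oplus\Pi$. So \eqref{eq:Hir} gives $\iota g_h=(-X)^{m-h}g_h$.

Let $\Xi$ be a self-dual lattice of rank $n+h+r$, and let $X=z^{-r}$. The fibre measures defining the $\Den(\Xi,K_\eta)$ all agree with that for $L_1\oplus\Pi$. Let $\varphi:L_E\perp\Pi_E\to\Xi_E$ be an isometry with $\varphi(\Pi)\subset\Xi$, and put
\[
\Pi'=\Pi_E\cap\varphi^{-1}(\Xi),\qquad t=\dim\Pi'^\vee/\Pi',\qquad\Lambda_0=\Xi\cap\varphi(\Pi)^\perp.
\]
Then $t\le h$, with equality only for $\Pi'=\Pi$. As $\Xi$ is self-dual, $\Xi/(\Lambda_0\oplus\varphi\Pi')$ is the graph of an isomorphism $\Lambda_0^\vee/\Lambda_0\simeq\Pi'^\vee/\Pi'$. Thus $\Lambda=(\Lambda_0,\Lambda_0^\vee)$ is isometric to $\Lambda_{n+r-t,t}$. Moreover, the number of $\eta$ with $\varphi(K_\eta)\subset\Xi$ is $[\Pi':\Pi]^m$ if $\varphi(L)\subset\Lambda$, and $0$ otherwise.

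We integrate first with $\varphi|_\Pi$ fixed, as in \eqref{eq:fub}. The image of $\Xi$ in $\Pi^\vee$ has index $[\Pi':\Pi]$, and $[\Hom(L,\Lambda):\Hom(L_1,\Lambda_0)]=q^{2tm}$. We obtain
\[
\sum_\eta\Den(\Xi,K_\eta)=\sum_{\Pi'}C_{\Pi'}(X)\,[\Pi':\Pi]^{n+m}q^{2tm-m^2}P_L(z^{t-n}X,z^{-t}).
\]
Here $C_{\Pi'}$ is the term of $\Pi'$ in Proposition \ref{prop:den} for $\Den(\Xi,\Pi)$. It is a nonzero polynomial independent of $L$. Hence $g_h$ lies in $\CE_h$ and has nonzero coefficient at $\omega_h$. So $g_0,\dots,g_h$ span $\CE_h$, and the claim follows.

Let $j=h-m$. By \eqref{eq:R} and Lemma \ref{lem:indep}, the functions $R_{-m},\dots,R_{n-m}$ are linearly independent, and $R_{-m},\dots,R_j$ span $\CE_h$. Applying the claim to $L^\theta$ and using Proposition \ref{prop:res}, we see that the span of $R_j,\dots,R_{n-m}$ is also stable under $\iota$. The intersection of the two spans is a line, so $\iota R_j=c(X)R_j$ for some $c\in\BQ(X)$.

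If $j\le0$, Lemma \ref{lem:indep} gives $R_j(L^{(h)};X)=1$. Since $N(L^{(h)})=-j$, we get $c=(-X)^{-j}$, as required. The case $j\ge0$ follows by applying $\theta$.
\end{proof}

\subsection{Induction formulas}

\begin{lemma}\label{lem:deep}
Let $d\ge1$. Let $L^\flat$ be an integral sum of blocks of depth $<d$, and let $J$ be a pair of depth $\ge d$ with $\dim\overline J_i=r_i$. The contribution to $P_{J\perp L^\flat}(u,v)$ of the isometries that are primitive on $J$ is
\[
(u)_{2r_0}(v)_{2r_1}P_{L^\flat}(z^{2r_0}u,z^{2r_1}v).
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:fub} with $A=\Lambda=\Lambda_{c_0,c_1}$ and $c_i\ge2r_i$. The forms on the $\overline J_i$ vanish, so the primitive isometries $\varphi:J\to\Lambda$ have mass $(u)_{2r_0}(v)_{2r_1}$. Fix one, and choose $w_i^*$ as in \eqref{eq:dualvec}. These vectors show that $i(\varphi)=1$.

Rescale the $\varphi w_i$ and $w_i^*$ to levels $0$ and $-1$. Their Gram matrices in $\overline\Lambda_0$ and $\overline\Lambda_1$ have the invertible shape $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. So they span a vertex pair $\Lambda'$, and $\Lambda=\Lambda'\perp\Lambda''$ with $\Lambda''\simeq\Lambda_{c_0-2r_0,c_1-2r_1}$. Then $\Lambda\cap\varphi(J)^\perp=J'\perp\Lambda''$, where $J'=\Lambda'\cap\varphi(J)^\perp$.

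A vector of $J'$ of level $k$ has the form $\varphi w-\sum_i(w,w_i)w_i^*$ with $\lv(w)\ge k$. The first term is orthogonal to $J'$, and the sum has level $\ge k+d$. Hence $J'$ has depth $\ge d$.

Finally, $\Den(J'\perp\Lambda'',L^\flat)$ is an average, over $\Hom(L^\flat,J')$, of densities $\Den(\Lambda'',L^\flat)$ in which the form of $L^\flat$ is changed by a form of depth $\ge d$. By Lemma \ref{lem:blocks}(2), it equals $\Den(\Lambda'',L^\flat)$.
\end{proof}

To pass from $P_L$ to $\CS_L$, we attach to a rational function $g(U,V)$ the formal series $\CT g=(X-1)\sum_{j\in\BZ}\rho(\Omega_jg)T^j$. The map $\CT$ is $\BQ(X)$-linear, and $\CT\Phi_L=\CS_L$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item If $g=(1-U)g_1(zU,V)$, then
\[(1-XT)\,\CT g=(1-X)\,(\CT g_1)(zX,T).\]
\item If $g=q^{-1}V^{-2}\frac{1-V}{1-U/z}\,g_1(U/z,zV)$, then
\[(1-XT)\,\CT g=T(1-T)\,(\CT g_1)(X,zT).\]
\end{enumerate}
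\end{lemma}
\begin{proof}
Put $\kappa_j=\Omega_j/(1-z^{1-j}U)$. Then $\Omega_{j-1}=(z-z^{1-j}V^{-1})\kappa_j$, and hence
\[
\Omega_j-X\Omega_{j-1}=(1-zX)\kappa_j,\qquad z^j\Omega_j-z^{j-1}\Omega_{j-1}=(1-zX)V^{-1}\kappa_j.
\]
By the first identity, the coefficient of $T^j$ in $(1-XT)\CT g$ is $(X-1)(1-zX)\rho(\kappa_jg)$. Directly from the definitions,
\[
(1-U)\kappa_j=\Omega_j(zU,V),\qquad q^{-1}V^{-2}\frac{1-V}{1-U/z}\,\kappa_j=(V^{-1}\kappa_{j-1})(U/z,zV).
\]
The substitution $U\mapsto zU$ replaces $X$ by $zX$ in $\rho$, which gives (1). The substitution $(U,V)\mapsto(U/z,zV)$ does not change $\rho$. So in case (2) the coefficient is $(X-1)\rho\bigl((z^{j-1}\Omega_{j-1}-z^{j-2}\Omega_{j-2})g_1\bigr)$, as required.
\end{proof}

Next, we attach an operator to each block. Let $f$ be a Laurent polynomial in $T$ over $\BQ(X)$ and let $g\in\BQ(X)$, both of weight $N$. We define
\begin{align*}
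\oD_eg&=\frac{g(zX)-(-X)^{e+1}z^Ng(X/z)}{1+X},\\
\oZ_ef&=\frac{(1+a)f(za,b)+(-X)^ez^N(X-a)f(a,b/z)}{1+X},\\
\oY_ef&=\frac{(1+b)f(a,zb)+(-X)^ez^N(X-b)f(a/z,b)}{1+X},\\
\oH_ef&=\oY_{e+1}\oZ_ef+(-zX)^ez^Naf.
\end{align*}
In each of the first three formulas, the involution defining weight $N+e$ exchanges the two terms. So these functions have weight $N+e$, and $\oH_ef$ has weight $N+2e+1$.

\begin{lemma}\label{lem:ops}
Let $f$ and $g$ be as above.
\begin{enumerate}
\item We have $\oD_e\oD_{e+1}=\oD_{e+1}\oD_e$ and
\[
(\oD_e^2-\oD_{e+1}\oD_{e-1})g=(-zX)^ez^Ng=z^{-1}(\oD_e^2-\oD_{e-1}\oD_{e+1})g.
\]
\item We have $(\oY_e^2-\oY_{e+1}\oY_{e-1})f=(-zX)^ez^NX^{-1}(1+b)(X-b)f(a/z,zb)$.
\item For $k,l\in\BZ$, we have
\begin{align*}
\oZ_e(a^kb^lg)&=z^ka^kb^l(\oD_eg+a\,\oD_{e-1}g),\\
\oY_e(a^kb^lg)&=z^la^kb^l(\oD_eg+b\,\oD_{e-1}g),\\
\oH_e(a^kb^lg)&=z^{k+l}a^kb^l\bigl(\oD_{e+1}\oD_eg+(a+b)\oD_e^2g+ab\,\oD_e\oD_{e-1}g\bigr).
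\end{align*}
\item We have $\oH_ef=\oZ_{e+1}\oY_ef+(-zX)^ez^Nbf$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $\oD_i\oD_kg$ and $\oY_i\oY_kf$ into four terms each. In both cases, two of the terms depend only on $i+k$. The other two add up to $\gamma(i,k)z^Ng$ and to $\gamma(i,k)z^NX^{-1}(1+b)(X-b)f(a/z,zb)$, respectively, where
\[
\gamma(i,k)=\frac{z^{k+1}X}{1+X}\Bigl(\frac{(-X)^k}{1+zX}+\frac{(-X)^i}{z+X}\Bigr).
\]
Now (1) and (2) follow from $\gamma(i+1,k+1)=-zX\gamma(i,k)$ and
\[
\gamma(0,1)=\gamma(1,0),\qquad\gamma(0,0)-\gamma(1,-1)=1,\qquad\gamma(0,0)-\gamma(-1,1)=z.
\]
The first two formulas in (3) follow by substitution, and the third follows from them and (1). The third formula is symmetric in $a$ and $b$. This gives (4), since $f$ is a sum of terms $a^kg_k(X)$ with $g_k$ of weight $N-k$.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $i\ge0$, let $L^\flat$ be an integral sum of blocks of depth $\le2i+1$, and let $f=\CS_{L^\flat}$. Then
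\[
\CS_{\sZ_i\perp L^\flat}=\oZ_if,\qquad\CS_{\sY_i\perp L^\flat}=\oY_if,\qquad\CS_{\sH_i\perp L^\flat}=\oH_if.
\]
\end{proposition}
\begin{proof}
Put $e=i+1$ and $N=N(L^\flat)$. Lemma \ref{lem:deep} applies with $d=2e$. We abbreviate $P[J]=P_{J\perp L^\flat}$, and similarly $\Phi[J]$ and $\CS[J]$. Orthogonal sums of blocks are written by juxtaposition.

\emph{Blocks of rank one.} Let $x$ be the vector of $\sZ_e$. An isometry $\varphi$ is not primitive on $\sZ_e$ if and only if $\varphi x\in\pi\Lambda_1$, that is, $\varphi$ extends to the block $\sY_{e-1}$ with vector $x/\pi$. For this extension, $\ell=\delta=1$. By \eqref{eq:index} and Lemma \ref{lem:deep},
\[
P[\sZ_e]=q^{-1}X^2V^{-2}P[\sY_{e-1}]+(u)_2P_{L^\flat}(z^2u,v).
\]
Dividing by the normalizing factor of $\Phi[\sZ_e]$, we get
\[
\Phi[\sZ_e]=q^{-1}X^2V^{-2}\frac{1-V}{1-U/z}\,\Phi[\sY_{e-1}](U/z,zV)+(1-U)\Phi_{L^\flat}(zU,V).
\]
Lemma \ref{lem:T} turns this into
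\begin{equation}\label{eq:easy}
(1-a)\,\CS[\sZ_e]=a(X-a)\,\CS[\sY_{e-1}](za,b/z)+(1-X)f(za,b).
\end{equation}
The functions $\oZ_ef$ and $\oY_{e-1}f$ satisfy the same relation, because
\[
1-a^2-a(X-a)(1+b/z)=1-X^2,\qquad-X(1-a)=a(X-b/z).
\]
So the differences $\Delta_1=\CS[\sZ_e]-\oZ_ef$ and $\Delta_2=\CS[\sY_{e-1}]-\oY_{e-1}f$ satisfy
\[
(1-a)\Delta_1=a(X-a)\Delta_2(za,b/z).
\]
By Proposition \ref{prop:FE}, $\Delta_1$ has weight $N+e$ and $\Delta_2(za,b/z)$ has weight $N+e-1$. If $\Delta_2\ne0$, then $a(X-a)/(1-a)$ has weight $1$. But the involution for weight $1$ sends this function to $a(1+a)/(X+a)$. Hence $\Delta_2=0$. This proves the formula for $\sY_i$, and the formula for $\sZ_i$ follows by applying $\theta$.

\emph{Blocks of rank two.} Let $J$ be $\sH_e$ or $\sY_{e+1}\sZ_e$, with vectors $x,y$. An isometry $\varphi$ is not primitive on $J$ if and only if $\varphi x\in\pi\Lambda_1$ or $\varphi y\in\Lambda_0$. These conditions say that $\varphi$ extends to the following larger pairs.
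\[
\begin{array}{c|ccc}
J&\varphi x\in\pi\Lambda_1&\varphi y\in\Lambda_0&\text{both}\\\hline
\sH_e&\sY_e\sY_e&\sZ_e\sZ_e&\sH_{e-1}\\
\sY_{e+1}\sZ_e&\sY_{e+1}\sY_{e-1}&\sZ_e\sZ_e&\sZ_e\sY_{e-1}\\\hline
(\ell,\delta)&(1,1)&(0,-1)&(1,0)
\end{array}
\]
By Lemma \ref{lem:deep}, the primitive contributions are the same for the two choices of $J$. We use inclusion--exclusion and \eqref{eq:index}, and subtract. This gives
\begin{multline*}
P[\sH_e]-P[\sY_{e+1}\sZ_e]+X^2\bigl(P[\sH_{e-1}]-P[\sZ_e\sY_{e-1}]\bigr)\\
=q^{-1}X^2V^{-2}\bigl(P[\sY_e\sY_e]-P[\sY_{e+1}\sY_{e-1}]\bigr).
\end{multline*}
Now apply Lemma \ref{lem:T}(2) as for \eqref{eq:easy}, then the rank one case, and then Lemma \ref{lem:ops}(2). We obtain
\begin{align*}
\CS[\sH_e]-\oY_{e+1}\oZ_ef&+X^2\bigl(\CS[\sH_{e-1}]-\oZ_e\oY_{e-1}f\bigr)\\
&=\frac{a(X-a)}{1-a}(-zX)^ez^N\frac{(1+b/z)(X-b/z)}X\,f\\
&=(-zX)^ez^Naf+X^2(-zX)^{e-1}z^Nbf.
\end{align*}
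By Lemma \ref{lem:ops}(4), this says that
\[
\CS[\sH_e]-\oH_ef=-X^2\bigl(\CS[\sH_{e-1}]-\oH_{e-1}f\bigr).
\]
The left side has weight $N+2e+1$. The right side has weight $N+2e+3$, since $X$ has weight $2$. So both sides vanish.
\end{proof}

\subsection{The closed formula}
For $\lambda\in\BZ^n$, put $S_\lambda=\oD_{\lambda_1}\cdots\oD_{\lambda_n}1$. This function has weight $\sum_i\lambda_i$.

\begin{theorem}\label{thm:closed}
Let $L$ be an integral pair, with its blocks ordered by non-increasing depth. Then
\begin{equation}\label{eq:closed}
\CS_L=\sum_{I,K}z^{\sum_{i\in I}(i-1)+\sum_{k\in K}(k-1)}\,a^{|I|}b^{|K|}\,S_{\lambda(I,K)}(X).
\end{equation}
If $\val(L_1)\not\equiv h\pmod2$, then $\Int_h(L)$ is given by the formula in Theorem \ref{thmB}, and $\CI(\lambda)=-S_\lambda'(1)$ for every sequence $\lambda$ occurring there.
\end{theorem}
\begin{proof}
The pair of rank $0$ has $\CS=1$. By Proposition \ref{prop:rec}, $\CS_L$ is the product of the operators of the blocks of $L$, applied to $1$. We expand this product by Lemma \ref{lem:ops}(3). A selected vector $x_i$ gives a factor $a$, and then one factor $z$ for each of $x_1,\dots,x_{i-1}$. The same holds for $y_k$ and $b$. This proves \eqref{eq:closed}.

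For $m=0$, the constant term in $T$ of \eqref{eq:closed} reads $\omega_0(L;X)=S_\lambda(X)$. So for a partition $\lambda$, the function $S_\lambda$ is the Siegel series of $\diag(\pi^{\lambda_1},\dots,\pi^{\lambda_n})$. This remains true for non-increasing $\lambda$ with $\lambda_n=-1$, since $\oD_{-1}1=0$.

By Lemma \ref{lem:ops}(1), the $S_\lambda$ obey the two reordering rules in the introduction. In $\lambda(I,K)$, a later entry exceeds an earlier one by at most $1$, unless they come from two equal blocks $\sH_e$. The entries from these blocks lie in $\{e-1,e,e+1\}$, and the two rules sort them. After that, the first rule sorts the whole sequence. Since $\Int_0=-S'(\,\cdot\,;1)$ on lattices, we get $\CI(\lambda)=-S_\lambda'(1)$.

Finally, let $j=h-m$. The coefficient of $T^j$ in \eqref{eq:closed} gives
\[
R_j(L;X)=\sum_{|I|-|K|=j}z^{\sum_{i\in I}(i-1)+\sum_{k\in K}k-\binom j2}X^{|I|}S_{\lambda(I,K)}(X).
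\]
Each $S_{\lambda(I,K)}$ here has odd weight $N(L)-|I|-|K|$, so it vanishes at $X=1$. We differentiate and apply Theorem \ref{thm:count}.
\end{proof}

\begin{remark}
In rank two, $\CI(e,f)=\frac12\sum_{l=0}^{\min(e,f)}q^l(e+f+1-2l)$ by \cite{KR}. On $\CN^1(1,1)$, the space studied geometrically in \cite{San} and \cite{Cho2}, the theorem therefore gives
\begin{align*}
\Int_1(\sZ_e\sY_f)&=\CI(e,f)-q\,\CI(e-1,f-1)=\tfrac12(e+f+1),\\
\Int_1(\sH_e)&=\CI(e+1,e)-q\,\CI(e,e-1)=e+1.
\end{align*}
On $\CN^1(1,2)$, for $e_1\ge e_2\ge f$, it gives
\[
\Int_1(\sZ_{e_1}\sZ_{e_2}\sY_f)=\CI(e_1,e_2,f)-q\,\CI(e_1-1,e_2,f-1)+q^2\,\CI(e_1,e_2-1,f-1).
\]
For $e_1=e_2=f=1$, this is $(2+q-q^2)-q+q^2=2$. The count in Theorem \ref{thmA} gives $(1-q^2)+(q+1)+(q^2-q)=2$ as well.
\end{remark}

\subsection{The case of $\CZ$-cycles}
In this subsection, $m=0$, and $L$ is a lattice whose fundamental invariants form a partition $\lambda$. For a partition $\mu\subset\lambda$, put
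\[
g^\lambda_\mu=\prod_{i\ge1}z^{\mu'_{i+1}(\lambda_i'-\mu_i')}\qb{\lambda'_i-\mu'_{i+1}}{\mu'_i-\mu'_{i+1}}.
\]

\begin{proposition}\label{prop:birk}
We have $\CS_L=\sum_{\mu\subset\lambda}g^\lambda_\mu\,(-X)^{|\mu|}\,(T)_{\mu_1'}$. Consequently, Theorem \ref{thmC}(1) holds.
\end{proposition}
\begin{proof}
Denote the right side by $G_\lambda$. Since $\oZ_01=1$, by Proposition \ref{prop:rec} it suffices to prove the following. If $e\ge\max(\lambda_1,1)$, then $G_{(e,\lambda)}$ is given by the formula for $\oZ_eG_\lambda$ with $N=|\lambda|$.

This is an identity of rational functions in $z,X,T$. So we may assume in this paragraph that $z$ is a prime number. By the Birkhoff--Delsarte formula \cite{But}, $g^\lambda_\mu$ is then the number of subgroups of type $\mu$ in an abelian $z$-group $Q$ of type $\lambda$. Write $\rk$ for the minimal number of generators. The binomial theorem $(T)_r=\sum_j(-T)^jz^{\binom j2}\qb rj$ gives
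\[
G_\lambda=\sum_{B\subset Q}(-X)^{\ell(B)}(T)_{\rk B}=\sum_{A\subset Q}(-X)^{\ell(A)}(-a)_{\rk(Q/A)},
\]
because both sums equal the sum of $(-X)^{\ell(A)}a^jz^{\binom j2}$ over all $zB\subset A\subset B$, with $j=\ell(B/A)$. Now let $C$ be cyclic of length $e$. A subgroup $B$ of $C\oplus Q$ not contained in $zC\oplus Q$ is isomorphic to $C\oplus(B\cap Q)$, and there are $[Q:B\cap Q]$ of them for given $B\cap Q$. So the first sum gives
\[
G_{(e,\lambda)}=G_{(e-1)\cup\lambda}+(-X)^ez^N(1-T)\,G_\lambda(a,b/z).
\]
A subgroup $A$ of $C\oplus Q$ not containing the socle of $C$ is the graph of one of the $z^{\ell(A^\flat)}$ homomorphisms from a subgroup $A^\flat\subset Q$ to $C$. The quotient by $A$ is isomorphic to $C\oplus Q/A^\flat$, since $C$ is injective over $\BZ/z^e$. So the second sum gives
\[
G_{(e,\lambda)}=-XG_{(e-1)\cup\lambda}+(1+a)\,G_\lambda(za,b).
\]
Eliminating $G_{(e-1)\cup\lambda}$ proves the identity.

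Taking the coefficient of $T^h$, we get $R_h(L;X)=\sum_\mu(-1)^{|\mu|+h}\qb{\mu_1'}hg^\lambda_\mu X^{|\mu|}$. Now apply Theorem \ref{thm:count}.
\end{proof}

\begin{corollary}
For every $m$, the number $\Int_h(L)$ is the value at $q$ of a polynomial with integer coefficients. For integral $L$, this polynomial depends only on $h-m$ and the list of blocks of positive depth.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:birk} with $h=0$ and the reordering rules, each $\CI(\lambda(I,K))$ is such a polynomial. The exponent of $z$ in Theorem \ref{thmB} is at least $\binom{|I|}2+\binom{|K|+1}2-\binom{|I|-|K|}2=|I||K|\ge0$. The blocks of depth $0$ come last, and $\oZ_01=\oY_01=1$.
\end{proof}

\begin{proposition}\label{prop:D}
For an integral lattice $L$, we have $\CS_L=\sum_{L\subset M\subset M^\vee}X^{2\ell(M/L)}\sigma(s_1,s_2)$, where $M$ runs over lattices and
\[
\sigma(s_1,s_2)=(-a)_{s_2}\sum_{k=0}^{s_1}z^{\binom k2}\qb{s_1}k(z^{s_2}a)^k\,(X)_{s_1+s_2-k}.
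\]
Consequently, Theorem \ref{thmC}(2) holds.
\end{proposition}
\begin{proof}
In \eqref{eq:omega} and \eqref{eq:R}, collect the pairs with a given first lattice $M_0=M$. Then $M_1/M$ runs over the subspaces of $(M^\vee\cap\pi^{-1}M)/M$, a hermitian space of rank $s_1$ with radical of dimension $s_2$. Also, $t_0=s_1+s_2-\dim M_1/M$. So $\CS_L$ has an expansion of the stated shape, with some weights $\sigma_n(s_1,s_2)$. By induction on $\val(L)$, the weights in such an expansion are unique.

Suppose first that $\lambda=(1^s,0^{n-s})$. The integral lattices containing $L$ with colength $i$ correspond to the totally isotropic subspaces of dimension $i$ in $L^\vee/L$. Their number is $c(s,i)=(z)_s/\bigl((z)_{s-2i}\prod_{l=1}^i(1-z^{2l})\bigr)$. By \eqref{eq:closed}, and by \eqref{eq:omega} with $t=0$,
\[
\CS_L=\sum_kz^{\binom k2}\qb ska^k\sum_iX^{2i}c(s-k,i)\,(X)_{s-k-2i}.
\]
Since $\qb skc(s-k,i)=c(s,i)\qb{s-2i}k$, we get $\sigma_n(s,0)=\sigma(s,0)$.

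Next, let $L^\flat$ be any integral lattice of rank $n-1$, let $e$ be large, and let $x$ be the vector of $\sZ_e$. By Proposition \ref{prop:rec},
\[
\CS_{\sZ_e\perp L^\flat}-X^2\CS_{\sZ_{e-2}\perp L^\flat}=(1-X)(1+a)\,\CS_{L^\flat}(za,b).
\]
The left side is the contribution of the lattices $M\supset\sZ_e\perp L^\flat$ that do not contain $x/\pi$. Such a lattice is given by its projection $M^\flat\supset L^\flat$ and one of the $z^{2\ell(M^\flat/L^\flat)}$ homomorphisms $M^\flat/L^\flat\to Ex/O_Ex$. If $M$ or $M^\flat$ is integral, then $M^\flat\subset(L^\flat)^\vee$, so the denominators are bounded independently of $e$. For large $e$, the Gram matrix of $M$ is therefore congruent modulo $\pi^2$ to that of $M^\flat$ bordered by zeros. Thus $M$ is integral if and only if $M^\flat$ is, and then $s_1$ is unchanged and $s_2$ increases by one. By uniqueness,
\[
\sigma_n(s_1,s_2+1)=(1-X)(1+a)\,\sigma_{n-1}(s_1,s_2)(za,b).
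\]
The functions $\sigma$ satisfy the same recursion, so $\sigma_n=\sigma$.

The coefficient of $T^h$ in $\sigma(s_1,s_2)$ is
\[
z^{\binom h2}X^h\sum_kz^{k(s_2-h+k)}\qb{s_1}k\qb{s_2}{h-k}(X)_{s_1+s_2-k}.
\]
A nonzero term with $k=s_1+s_2$ requires $s_2=0$ and $s_1=h$, which is impossible for a lattice in $\BV$. So every term vanishes at $X=1$, and Theorem \ref{thm:count} gives Theorem \ref{thmC}(2).
\end{proof}

\begin{remark}
By uniqueness of the weights, the inner sum in Theorem \ref{thmC}(2) is the Cho--Yamauchi constant of \cite{CHZ}. For $n=2h$, it is the total coefficient of $M$ in \cite[Conjecture 4.9]{Cho3}, correction terms included. For $h=1$ and $(s_1,s_2)=(0,2),(1,1),(0,1),(2,0),(0,0)$, it equals $1-q^2,\ 1,\ 1,\ 1-q,\ 0$, in agreement with \cite[Remark 4.11]{Cho3}.
\end{remark}

\end{document}
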